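\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Standing Assumption}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\oK}{\overline{\mathbb{K}}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of the PHI for balanced RWRE]{A Short Proof of the Parabolic Harnack Principle in Balanced Random Environments}
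\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parabolic Harnack inequality, balanced random walk, degenerate random environment, homogenization}
\subjclass[2020]{60K37, 35B27, 35K65, 60J10}

\begin{abstract}
Berger and Criens proved a parabolic Harnack inequality (PHI), with asymptotically optimal constant, for balanced i.i.d.\ environments without ellipticity and solutions of limited growth. We give a short proof of their theorem. Its only input from the theory of random environments is the quenched invariance principle. The multi-scale coupling and the percolation estimates for the sink are no longer needed. The argument covers all non-negative solutions, with an additive error in place of the growth condition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The parabolic Harnack inequality (PHI) compares the values of a non-negative solution of a heat equation on two cylinders that are separated in time. For uniformly elliptic operators in non-divergence form it is due to Krylov and Safonov \cite{KS}, and Kuo and Trudinger \cite{KT} proved it for difference operators. The constants in these results blow up when ellipticity is lost.

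In a random medium, ellipticity can reappear on large scales. Armstrong and Smart \cite{AS} showed this for continuous equations under a moment condition. On the lattice, Berger and Deuschel \cite{BD} proved an invariance principle for balanced i.i.d.\ environments in which transition probabilities may vanish. For the same model, Berger, Cohen, Deuschel and Guo \cite{BCDG} obtained an elliptic Harnack inequality, and Berger and Criens \cite{BC} obtained the PHI.

The last two proofs have two substantial parts in common. One is a multi-scale coupling, which yields an oscillation inequality; a coupling of this type is also used in the recent work \cite{HM} on degenerate diffusions. The other is a study of the \emph{sink}, the strongly connected set that the walk cannot leave. One needs its uniqueness, the size of its holes and the graph distance inside it. In \cite{BC} a further renormalization deals with transition probabilities that are positive but very small.

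\subsection{Purpose of the current article}
We give a shorter proof of the main theorem of \cite{BC}, stated below as Theorem~\ref{theo:PHI}. We keep its hypotheses, its Harnack constant and its stretched exponential probability bound. We use the invariance principle of \cite{BD}, textbook facts about the constant coefficient heat equation, and standard martingale inequalities. No result of \cite{BC} or \cite{BCDG} enters the proof.

\subsection{The growth condition}
The PHI of \cite{BC} concerns solutions on a cylinder of radius $2R$ with $\max u\le \mathfrak w^{R^{2-\xi}}\min u$, and an example there shows that some such restriction is necessary. It is convenient to prove instead that every non-negative solution satisfies the PHI up to the additive error $e^{-R^{2-\xi}}\max u$; see Theorem~\ref{theo:add}. The growth condition then serves only to absorb this error.

\subsection{Proof strategy}
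As in \cite{BC}, we combine homogenization, an oscillation inequality and an iteration in the spirit of Fabes and Stroock \cite{FS}. The savings come from three changes.

First, we prove homogenization for test functions whose second derivatives are controlled only in $L^q$. By the Calder\'on--Zygmund estimate, we may then test with the heat potential of a very rough set. It follows that the walk has a good chance to come within a \emph{bounded} distance of any space-time set of positive density. This takes us from the largest scale to a fixed scale in one step and replaces the multi-scale coupling.

Second, we show that the endpoint of any long path of open edges can be reached from all nearby sites. To see this, we follow the path backwards and try repeatedly to attach a small funnel to it in unexplored territory. This one statement replaces the theory of the sink.

Third, we call an edge open if its weight exceeds $\exp(-R^{1-o(1)})$, where \cite{BC} uses a fixed threshold. Edges below our threshold are so costly that the iteration can simply pay for them, and no renormalization is needed.

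Several of the tools are borrowed. The maximum principle in Section~\ref{sec:QE} is a variant of those in \cite{Tso,KT,BD,DGR,BC}, and the tail bound preceding it follows \cite[Section~2]{BD}. Comparing $m$-step covariances with their limit, and handling the exceptional sites by a maximum principle, is the method of \cite{BCDG}; we implement it with a perturbed test function as in \cite{Evans}. The perturbative use of $L^q$ estimates is familiar from \cite{SV}, and deducing oscillation decay from a hitting estimate goes back to \cite{KS}. The funnel is a finite energy argument, a device that \cite{BCDG} also uses for the uniqueness of the sink. From \cite{BC} we take the observation that a walk which avoids the well-connected sites must stay in a small region for a long time. Our iterations are arranged over nested domains as in \cite{GG}.

Section~\ref{sec:frame} contains the setting and the statements, and it ends with a guide to the proofs.

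\section{Framework and Main Results}\label{sec:frame}

\subsection{The Framework}
Let $d\ge2$. An \emph{environment} $\omega$ assigns to each $x\in\Z^d$ a probability vector $\omega(x,\cdot)$ on the unit vectors $\pm e_1,\dots,\pm e_d$. These vectors are i.i.d.\ under a measure $P$ with expectation $E$.

\begin{ass}
The environment is balanced and genuinely $d$-dimensional. That is, $P(\omega(0,e)=\omega(0,-e))=1$ and $P(\omega(0,e)>0)>0$ for each unit vector $e$.
\end{ass}

Under $P^x_\omega$, the walk $X$ starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$. For $\hat x=(x,t)\in\Z^{d+1}$ we write $P^{\hat x}_\omega$ for the law of the space-time walk $\hat X_n=(X_n,t+n)$. The processes $X^i_n$, $X^i_nX^j_n$ for $i\ne j$, and $|X_n|^2-n$ are martingales. In particular, the mean exit time from a ball of radius $r$ is at most $(r+1)^2$.

Let $\B_r(x)$ be the open Euclidean ball and $B_r(x)=\B_r(x)\cap\Z^d$. The center is omitted when it is the origin. Set
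\[
\K_r=\B_r\times[0,r^2),\qquad \partial^p\K_r=(\partial\B_r\times[0,r^2])\cup(\B_r\times\{r^2\}),\qquad K_r=\K_r\cap\Z^{d+1},
\]
and let $\overline K_r$ consist of the points of $\Z^d\times\Z_+$ within $\ell^\infty$-distance one of $K_r$. The PHI compares\footnote{We read the upper time limit $3R^3$ in the arXiv version of \cite{BC} as a misprint for $3R^2$.}
\[
K^-_R=\big(\B_R\times(0,R^2)\big)\cap\Z^{d+1}\quad\text{and}\quad K^+_R=\big(\B_R\times(2R^2,3R^2)\big)\cap\Z^{d+1}.
\]
Distances in space-time refer to the metric $\dist((x,t),(y,s))=\max(|x-y|,|t-s|^{1/2})$, and $Q_r(\hat x)=\{\hat y\in\Z^{d+1}:\dist(\hat x,\hat y)<r\}$. For a function $F$ of space and time, we put $F_r(x,t)=F(x/r,t/r^2)$.

The \emph{parity} $p\in\{o,e\}$ of $(x,t)$ is that of $\|x\|_1+t$, and $\Theta^p(D)$ is the set of points of $D$ with parity $p$. The space-time walk preserves parity. A function $u$, defined on a finite set $D$ and one step beyond it, is \emph{$\omega$-caloric on $D$} if $u(\hat x)=E^{\hat x}_\omega[u(\hat X_1)]$ for all $\hat x\in D$. If moreover $u\ge0$, then optional stopping gives, for $A\subseteq D$ and $\hat x\in\Theta^p(D)$,
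\begin{equation}\label{eq:stop}
u(\hat x)\ge P^{\hat x}_\omega(\hat X\text{ hits $A$ before leaving }D)\,\min_{\Theta^p(A)}u .
\end{equation}

\begin{convention}
Constants $c,C>0$ may depend on $d$, $P$ and parameters already fixed, but never on $r$, $R$, $\omega$ or $u$. The radii $r$ and $R$ are always taken large enough. A statement holds \emph{with overwhelming probability} (w.o.p.) if there is a $\delta>0$ such that, for all large $r$, it holds on an event of probability at least $1-e^{-r^\delta}$. By a union bound, such a statement holds w.o.p.\ in $R$ simultaneously for all centers in $B_{CR}$ and all integer radii in $[R^\sigma,CR]$, for any fixed $\sigma>0$. Shifts in time cost nothing.
\end{convention}

Suppose that $Y(x)\in[0,M]$ is a stationary field, and that $Y(x)$ is a function of the environment in $B_k(x)$, where $1\le k\le r$. Changing $\omega$ at one site changes the average of $Y$ over $B_r$ by at most $CMk^dr^{-d}$. McDiarmid's inequality \cite{McD} therefore gives
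\begin{equation}\label{eq:conc}
P\Big(\Big|\frac1{|B_r|}\sum_{x\in B_r}Y(x)-E[Y(0)]\Big|\ge\eps\Big)\le2\exp\big(-c\,\eps^2r^dM^{-2}k^{-2d}\big).
\end{equation}

\subsection{Main Results}
Our starting point is the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BD}}]\label{theo:IP}
There is a deterministic, non-degenerate, diagonal matrix $\A$ such that, for $P$-a.e.\ $\omega$, the diffusively rescaled walk converges in law under $P^0_\omega$ to a Brownian motion with covariance $\A$.
\end{theorem}

Let $\cH=\partial_t+\frac12\sum_i\A_{ii}\partial_i^2$. For $a\in(\sqrt3,2]$, let $H_a$ be the constant in the classical Harnack inequality \cite{Moser}: if $F\ge0$ and $\cH F=0$ in $\K_a$, then
\begin{equation}\label{eq:BM}
\sup_{\B_1\times(2,3)}F\le H_a\inf_{\B_1\times(0,1)}F .
\end{equation}
Here is the theorem of Berger and Criens.

\begin{theorem}\label{theo:PHI}
Let $\eps\in(0,2-\sqrt3)$, $\xi\in(0,\frac15)$ and $\mathfrak w>1$. There exist $R^*,\delta>0$ such that, for each $R\ge R^*$, the following holds on an event of probability at least $1-e^{-R^\delta}$. If $p\in\{o,e\}$ and $u\colon\overline K_{2R}\to[0,\infty)$ is $\omega$-caloric on $K_{2R}$ with
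\begin{equation}\label{eq:growth}
\max_{\Theta^p(\overline K_{2R})}u\le\mathfrak w^{R^{2-\xi}}\min_{\Theta^p(\overline K_{2R})}u,
\end{equation}
then
\[
\max_{\Theta^p(K^+_R)}u\le\frac{(1+3\eps)H_{2-\eps}}{(1-\eps)^2}\min_{\Theta^p(K^-_R)}u .
\]
\end{theorem}

We prove it in the following form.

\begin{theorem}\label{theo:add}
Let $a\in(\sqrt3,2)$ and $\eta,\xi\in(0,1)$. W.o.p., for $p\in\{o,e\}$ and every $u\colon\overline K_{2R}\to[0,\infty)$ that is $\omega$-caloric on $K_{2R}$,
\[
\max_{\Theta^p(K^+_R)}u\le(H_a+\eta)\min_{\Theta^p(K^-_R)}u+e^{-R^{2-\xi}}\max_{\Theta^p(K_{2R})}u .
\]
\end{theorem}

To deduce Theorem~\ref{theo:PHI}, take $a=2-\eps$, choose $\eta$ with $H_a+2\eta\le(1+3\eps)(1-\eps)^{-2}H_a$, and use $\xi/2$ in place of $\xi$. Under \eqref{eq:growth}, the last term is at most $\eta\min_{\Theta^p(K_R^-)}u$ as soon as $e^{-R^{2-\xi/2}}\mathfrak w^{R^{2-\xi}}\le\eta$.

The first tool in the proof is an oscillation inequality.

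\begin{theorem}\label{theo:OI}
There is a $\gamma\in(0,1)$ such that w.o.p., for $p\in\{o,e\}$ and every $u$ that is $\omega$-caloric on $Q_{4r}$,
\[
\osc_{\Theta^p(Q_r)}u\le\gamma\osc_{\Theta^p(Q_{4r})}u,\qquad\text{where }\osc=\max-\min .
\]
\end{theorem}

The second is a homogenization estimate. For functions on $\oK_1$, let
\[
[f]=\sup_{\hat x\ne\hat y}\frac{|f(\hat x)-f(\hat y)|}{\dist(\hat x,\hat y)^{1/2}},\qquad
\|F\|_*=\sup\big(|\partial_tF|+|\nabla^2F|\big)+[\partial_tF]+[\nabla^2F],
\]
and fix $q=4d+4$.

\begin{theorem}\label{theo:QE}
For each $\eps>0$ there is a constant $C_\eps$ such that the following holds w.o.p. Let $\|F\|_*<\infty$, let $D\subseteq K_{r-\sqrt r}$ be a set on which $(\cH F)_r=0$, and let $\tau$ be the exit time of $\hat X$ from $D$. Then, for all $\hat x\in D$,
\[
\big|E^{\hat x}_\omega[F_r(\hat X_\tau)]-F_r(\hat x)\big|\le\eps\|\nabla^2F\|_{L^q(\K_1)}+C_\eps r^{-1/2}\|F\|_* .
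\]
\end{theorem}

We will combine it with the Schauder and Calder\'on--Zygmund estimates for $\cH$, see \cite[Chapter IV, Theorems 5.2 and 9.1]{LSU}. If $[f]<\infty$ and $f$ vanishes near $\partial^p\K_1$, then the problem $\cH F=-f$ in $\K_1$, $F=0$ on $\partial^p\K_1$, has a classical solution, and
\begin{equation}\label{eq:PDE}
\|F\|_*\le C\big(\sup|f|+[f]\big),\qquad\|\nabla^2F\|_{L^q(\K_1)}\le C\|f\|_{L^q(\K_1)} .
\end{equation}

Section~\ref{sec:QE} proves Theorem~\ref{theo:QE}, and Section~\ref{sec:hit} derives the hitting estimate from it. Section~\ref{sec:OI} contains the funnel argument and the proof of Theorem~\ref{theo:OI}. Theorem~\ref{theo:add} is proved in Section~\ref{sec:PHI}.

\section{Proof of the Quantitative Estimate: Theorem~\ref{theo:QE}}\label{sec:QE}

\subsection{A Parabolic Maximum Principle}
For $m\ge1$, define
\[
\Sigma^i_m(x)=\tfrac1mE^x_\omega\big[(X^i_m-x^i)^2\big],\qquad w(x)=\inf\big\{m\ge1:\ m\Sigma^i_m(x)\ge\tfrac12\text{ for all }i\big\}.
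\]
The number $m\Sigma^i_m(x)$ is the expected number of steps in direction $\pm e_i$ among the first $m$ steps. So $\Sigma^i_m(x)$ lies in $[0,1]$ and depends only on the environment in $B_m(x)$.

\begin{lemma}\label{lem:w}
W.o.p., $\max_{B_r}w\le r$ and $\sum_{B_r}w^{5d+5}\le Cr^d$.
\end{lemma}

\begin{proof}
Fix $i$ and $k\in\mathbb N$. To leave $B_k$, the walk from $0$ must step from at least $k$ different sites. Under the annealed law, the step after a first visit to a site is $\pm e_i$ with conditional probability $2E[\omega(0,e_i)]>0$. Hence the annealed probability of leaving $B_k$ without such a step is at most $e^{-ck}$. By Markov's inequality, the quenched probability is at most $\frac14$ outside a set of environments of measure $4e^{-ck}$. Moreover, the walk leaves $B_k$ by time $4(k+1)^2$ with quenched probability at least $\frac34$. Therefore
\[
P\big(w(0)>4(k+1)^2\big)\le4de^{-ck}.
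\]
Thus $w(0)$ has all moments, and w.o.p.\ $\max_{B_r}w\le k:=\lfloor r^{1/(12d+10)}\rfloor$. Now apply \eqref{eq:conc} to $Y=(w\wedge k)^{5d+5}$, for which $M^2k^{2d}\le r$.
\end{proof}

For a function $g$ on $K_r$, write $\|g\|_s=(|K_r|^{-1}\sum_{K_r}|g|^s)^{1/s}$.

\begin{proposition}\label{prop:ABP}
Let $\tau$ be the exit time from $K_r$. On the event of Lemma~\ref{lem:w}, for all $g\colon K_r\to[0,\infty)$ and $\hat x\in K_r$,
\[
v(\hat x):=E^{\hat x}_\omega\Big[\sum_{n<\tau}g(\hat X_n)\Big]\le Cr^2\|g\|_{2d+2}.
\]
\end{proposition}

\begin{proof}
Extend $g$ and $v$ by zero, and assume that $M=\max v>0$. For $\hat x=(x,t)\in K_r$, set $G(\hat x)=E^{\hat x}_\omega[\sum_{n<w(x)}g(\hat X_n)]$. By the Markov property,
\begin{equation}\label{eq:sub}
v(\hat x)\le G(\hat x)+E^{\hat x}_\omega[v(\hat X_{w(x)})].
\end{equation}

Consider the pairs $(\alpha,h)\in\R^d\times\R$ with $|\alpha|<M/(8r)$ and $M/4<h<3M/4$. They form a set of measure $cM^{d+1}r^{-d}$. For each of them, $0<h+\alpha\cdot y<M$ on $B_{2r}$. Hence the points $(y,s)\in B_{2r}\times\Z_+$ with $v(y,s)\ge h+\alpha\cdot y$ form a non-empty subset of $K_r$. Assign to $(\alpha,h)$ a point $\hat x=(x,t)$ of this subset with maximal $t$.

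We bound the measure of the pairs assigned to a given $\hat x$. Write $m=w(x)\le r$, $\Delta=X_m-x$ and $V=v(\hat X_m)$. Since $t$ is maximal and $X_m\in B_{2r}$,
\[
Z:=h+\alpha\cdot x+\alpha\cdot\Delta-V\ge0 .
\]
Since $\Delta$ has mean zero, \eqref{eq:sub} gives
\[
0\le E^{\hat x}_\omega[Z]=h+\alpha\cdot x-E^{\hat x}_\omega[V]\le v(\hat x)-E^{\hat x}_\omega[V]\le G(\hat x).
\]
So, given $\alpha$, the number $h$ lies in an interval of length $G(\hat x)$. The coordinates of $\Delta$ are orthogonal and bounded by $m$, whence
\[
\big|\alpha_i\,m\Sigma^i_m(x)-E^{\hat x}_\omega[V\Delta^i]\big|=\big|E^{\hat x}_\omega[Z\Delta^i]\big|\le mG(\hat x).
\]
As $m\Sigma^i_m(x)\ge\frac12$, this confines each $\alpha_i$ to an interval of length $4mG(\hat x)$. Summing over $\hat x$ yields
\begin{equation}\label{eq:vol}
M^{d+1}\le Cr^d\sum_{K_r}w^dG^{d+1}.
\end{equation}

Let $g^*(x,t)$ be the maximum of $g(y,s)$ over $|y-x|\le w(x)$ and $0\le s-t<w(x)$. Then $G\le wg^*$. A given $(y,s)$ takes part in this maximum for at most $Ck^{d+1}$ points $(x,t)$ with $w(x)=k$. Since $\sum_kk^{-2}<\infty$, it follows that $\sum_{K_r}w^{-d-3}(g^*)^{2d+2}\le C\sum_{K_r}g^{2d+2}$. By \eqref{eq:vol} and the Cauchy--Schwarz inequality,
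\[
M^{d+1}\le Cr^d\Big(\sum_{K_r}w^{5d+5}\Big)^{1/2}\Big(\sum_{K_r}w^{-d-3}(g^*)^{2d+2}\Big)^{1/2}\le Cr^{2d+2}\|g\|_{2d+2}^{d+1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{theo:QE}}
Put $b_m(x)=\sum_i|\Sigma^i_m(x)-\A_{ii}|$. By Azuma's inequality, $|X_m|^2/m$ is uniformly integrable under $P^0_\omega$. So Theorem~\ref{theo:IP} implies that $b_m(0)\to0$ almost surely. As $b_m$ is uniformly bounded, we can fix $m$ with $E[b_m(0)^q]\le\eps^q/2$. By \eqref{eq:conc}, w.o.p.\ $\|b_m\|_q\le\eps$. We work on this event, intersected with the event of Lemma~\ref{lem:w}.

All points within $m+1$ steps of $K_{r-\sqrt r}$ lie in $\K_r$. Let $\hat x$ be in $D$ or an exit point of $D$, and let $1\le j\le m$. Taylor's formula and the martingale properties of $X$ give
\begin{equation}\label{eq:Taylor}
E^{\hat x}_\omega[F_r(\hat X_j)]-F_r(\hat x)=\frac j{r^2}\Big((\partial_tF)_r(\hat x)+\frac12\sum_i\Sigma^i_j(x)(\partial_i^2F)_r(\hat x)\Big)+O\big(r^{-5/2}\|F\|_*\big),
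\end{equation}
where the implied constant depends on $m$. Define
\[
\psi(\hat x)=\frac1m\sum_{j=0}^{m-1}E^{\hat x}_\omega[F_r(\hat X_j)].
\]
By \eqref{eq:Taylor}, $|\psi-F_r|\le C_mr^{-2}\|F\|_*$. For $\hat x\in D$ we telescope, and then use \eqref{eq:Taylor} and $(\cH F)_r(\hat x)=0$:
\[
\big|E^{\hat x}_\omega[\psi(\hat X_1)]-\psi(\hat x)\big|=\frac1m\big|E^{\hat x}_\omega[F_r(\hat X_m)]-F_r(\hat x)\big|\le r^{-2}b_m(x)\,|(\nabla^2F)_r(\hat x)|+C_mr^{-5/2}\|F\|_* .
\]
Sum this along the walk up to time $\tau\le r^2$. Proposition~\ref{prop:ABP} and H\"older's inequality yield
\[
\big|E^{\hat x}_\omega[F_r(\hat X_\tau)]-F_r(\hat x)\big|\le C\|b_m\|_q\,\big\|\mathbf 1_D(\nabla^2F)_r\big\|_q+C_mr^{-1/2}\|F\|_* .
\]
Comparing each point $\hat x\in D$ with the cube $\hat x+[0,1)^{d+1}\subset\K_r$, we get
\[
\big\|\mathbf 1_D(\nabla^2F)_r\big\|_q\le C\|\nabla^2F\|_{L^q(\K_1)}+Cr^{-1/2}\|F\|_* .
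\]
The constants $C$ do not depend on $m$. Replacing $\eps$ by a small multiple of itself gives the theorem.\qed

\section{An Estimate for Hitting Probabilities}\label{sec:hit}

For $\theta\in(0,\frac12)$, let $K^\theta_r$ be the set of lattice points in $\B_{(1-\theta)r}\times[\theta r^2,(1-\theta)r^2]$. The important feature of the next result is that $\ell$ does not grow with $r$.

\begin{proposition}\label{prop:hit}
For each $\theta\in(0,\frac12)$ there are $c,\ell>0$ such that w.o.p.\ the following holds for all $x\in B_{(1-\theta)r}$ and the space-time walk started at $(x,0)$.
\begin{enumerate}
\item[\textup{(i)}] If $A\subseteq K^\theta_r$ and $|A|\ge\theta r^{d+2}$, then with probability at least $c$ the walk visits $\{\dist(\cdot,A)<\ell\}$ before leaving $K_r$.
\item[\textup{(ii)}] If $\hat z\in K^\theta_r$, then with probability at least $c$ the walk visits $Q_{\theta r}(\hat z)$ before leaving $K_r$.
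\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\ell\ge2\sqrt d$, and define $f$ on $\oK_1$ by $f_r=(1-\dist(\cdot,A)/\ell)_+$. Then $0\le f\le1$ and $[f]\le(r/\ell)^{1/2}$. For large $r$, $f$ vanishes near $\partial^p\K_1$. Let $F$ solve $\cH F=-f$ with zero data on $\partial^p\K_1$. By \eqref{eq:PDE} and the maximum principle,
\[
\|\nabla^2F\|_{L^q(\K_1)}\le C,\qquad\|F\|_*\le C(r/\ell)^{1/2},\qquad0\le F(y,t)\le\min\Big(1-t,\frac{1-|y|^2}{\operatorname{tr}\A}\Big).
\]
We have $f_r\ge\frac12$ on the cubes $\hat z+[0,1)^{d+1}$ with $\hat z\in A$. So $f\ge\frac12$ on a subset of $\B_{1-\theta/2}\times[\theta,1]$ of measure at least $\theta$. The Dirichlet heat kernel of $\B_1$ is bounded below for points in $\B_{1-\theta/2}$ and times in $[\theta,1]$. Hence $F_r(x,0)\ge c_1$, where $c_1>0$ does not depend on $\ell$, $r$, $x$ or $A$.

Apply Theorem~\ref{theo:QE} with $D=\{\hat z\in K_{r-\sqrt r}:\dist(\hat z,A)\ge\ell\}$. If $\hat X_\tau\notin K_{r-\sqrt r}$, then $F_r(\hat X_\tau)\le Cr^{-1/2}$. Otherwise $\dist(\hat X_\tau,A)<\ell$, and $F_r(\hat X_\tau)\le1$. Thus
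\[
c_1\le P^{(x,0)}_\omega\big(\dist(\hat X_\tau,A)<\ell\big)+Cr^{-1/2}+C\eps+CC_\eps\ell^{-1/2}.
\]
Choose first $\eps$, then $\ell$ and finally $r$ so that the last three terms add up to at most $c_1/2$.

(ii) Apply (i), with a smaller value of $\theta$, to $A=Q_{\theta r/2}(\hat z)$.
\end{proof}

\section{Proof of the Oscillation Inequality: Theorem~\ref{theo:OI}}\label{sec:OI}

\subsection{Long Open Paths End in Hubs}
The directed edge $x\to x+e$ is \emph{$\kappa$-open} if $\omega(x,e)\ge\kappa$, and a directed path is $\kappa$-open if all its edges are. In its first $n$ steps, the walk uses an edge that is not $\kappa$-open with probability at most $2dn\kappa$.

\begin{definition}
Let $r\ge9$ be an integer and $N=r^{d+1}$. A site $z$ is an \emph{$(r,\kappa)$-hub} if, for all $x\in B_{3r}(z)$ and all $n\ge N$ with $n\equiv\|x-z\|_1\pmod 2$, there is a $\kappa$-open path of length $n$ from $x$ to $z$ inside $B_{21r}(z)$. A site $x$ is \emph{$(r,\kappa)$-regular} if, for every $\kappa$-open path that starts at $x$ and leaves $B_r(x)$, the first site outside $B_r(x)$ is an $(r,\kappa)$-hub.
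\end{definition}

Regularity of $x$ depends only on the environment in $B_{23r}(x)$. A non-negative caloric function satisfies $u(x,t)\ge\kappa u(x+e,t+1)$ along each open edge. So if $z$ is a hub and $u\ge0$ is $\omega$-caloric on $B_{21r}(z)\times[t-3N,t]$, then
\begin{equation}\label{eq:hub}
u(z,t)\le\kappa^{-3N}u(\hat y)\qquad\text{for all $\hat y\in Q_{3r}(z,t-2N)$ with the parity of $(z,t)$.}
\end{equation}

\begin{proposition}\label{prop:hub}
The origin is $(r,\kappa)$-regular w.o.p., uniformly in $\kappa\in(0,r^{-4}]$.
\end{proposition}

\begin{proof}
We write ``open'' for ``$\kappa$-open'', and we say that $x$ is \emph{joined} to $y$ in $V$ if an open path inside $V$ leads from $x$ to $y$. By stationarity and a union bound over the possible exit sites, it suffices to prove the following w.o.p.: if some site outside $B_r$ is joined to $0$, then $0$ is a hub.

\smallskip\noindent\emph{Step 1: Steering.}
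For $y\in\Z^d$, let $\mathcal S(y,\rho)$ be the event that from each site of $B_{4\rho}(y)$ a $\rho^{-3}$-open path inside $B_{5\rho}(y)$ leads to $B_\rho(y)$. It holds w.o.p.\ in $\rho$. Indeed, apply Proposition~\ref{prop:hit}(ii) with radius $5\rho$ and $\theta=\frac15$. The walk reaches $B_\rho(y)$ inside $B_{5\rho}(y)$ within $25\rho^2$ steps with probability at least $c$. The probability that it uses an edge of weight less than $\rho^{-3}$ in this time is at most $C/\rho<c$. Below we only use radii $\rho\le4r$, for which $\rho^{-3}\ge\kappa$.

\smallskip\noindent\emph{Step 2: A funnel.}
Let $s=\lceil\sqrt r\,\rceil$ and $\Lambda_k=[-k,k]^d\cap\Z^d$. For a unit vector $e$, let $V_k=V_k(e)=\{x\in\Lambda_k:x\cdot e\ge1\}$. We construct an event $\mathcal T(e)$ that depends only on the environment in $V_s$, has probability at least a constant $c_2>0$, and implies the following:
\begin{enumerate}
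\item[(a)] the edges $e\to0$, $e\to2e$ and $2e\to e$ are open;
\item[(b)] for some $y\in V_s$, every site of $B_{s/15}(y)$ is joined to $e$ in $V_s$.
\end{enumerate}

Put $\rho_j=(4/3)^j\rho_0$ and $y_j=\lceil5\rho_j\rceil e$. By Step 1, we can choose the constant $\rho_0\ge1$ so that $\sum_{j\ge0}P(\mathcal S(y_j,\rho_j)^c)\le\frac12$. Let $J$ be maximal with $11\rho_J\le s$, so that $\rho_J>s/15$. For $j\le J$,
\[
B_{\rho_{j+1}}(y_{j+1})\subseteq B_{4\rho_j}(y_j)\qquad\text{and}\qquad B_{5\rho_j}(y_j)\subseteq V_s .
\]
Let $k_0=\lceil11\rho_0\rceil$, so that $B_{\rho_0}(y_0)\subseteq V_{k_0}$. Let $\mathcal T_1$ be the event that every site of $B_{s/15}(y_J)$ is joined in $V_s$ to some site of $V_{k_0}$. It contains $\bigcap_{j\le J}\mathcal S(y_j,\rho_j)$, so $P(\mathcal T_1)\ge\frac12$. Since paths can be stopped when they enter $V_{k_0}$, the event $\mathcal T_1$ depends only on the environment in $V_s\setminus V_{k_0}$.

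For each $x\in V_{k_0}\setminus\{e\}$, fix a neighbor $\pi(x)\in V_{k_0}$ that is closer to $e$ in $\ell^1$, and put $\pi(e)=0$. Let $\mathcal T_2$ be the event that all edges $x\to\pi(x)$ with $x\in V_{k_0}$ are open. This imposes one condition at each of a fixed number of sites. By the Standing Assumption, $P(\mathcal T_2)\ge c$ once $r$ is large. On $\mathcal T_2$, every site of $V_{k_0}$ is joined to $e$ in $V_{k_0}$. Also (a) holds, because $\pi(2e)=e$ and $\omega(e,e)=\omega(e,-e)$. The events $\mathcal T_1$ and $\mathcal T_2$ are independent, so we may take $\mathcal T(e)=\mathcal T_1\cap\mathcal T_2$.

\smallskip\noindent\emph{Step 3: Repeated trials.}
Let $n=\lfloor\sqrt r/(4d)\rfloor$, so that $\Lambda_{(n+1)s}\subseteq B_r$. For $k\in\{s,2s,\dots,ns\}$, let $\mathcal A_k$ be the event that some $v$ with $\|v\|_\infty=k$ is joined to $0$ in $\Lambda_k$. If a site outside $B_r$ is joined to $0$, then all $\mathcal A_k$ occur, as one sees from the last entrance of the path into $\Lambda_k$.

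On $\mathcal A_k$, choose such a $v$, and a unit vector $e$ with $v\cdot e=k$, according to a fixed ordering. Trial $k$ \emph{succeeds} if the translate of $\mathcal T(e)$ by $v$ occurs. The event $\mathcal A_k$ and the pair $(v,e)$ are determined by the environment in $\Lambda_k$, whereas $v+V_s(e)\subseteq\Lambda_{k+s}\setminus\Lambda_k$. Hence, on $\mathcal A_k$, the trial succeeds with probability at least $c_2$ given the environment in $\Lambda_k$. Its outcome is determined by the environment in $\Lambda_{k+s}$. So the probability that all $\mathcal A_k$ occur and all trials fail is at most $(1-c_2)^n$.

\smallskip\noindent\emph{Step 4: Conclusion.}
By Step 1, w.o.p.\ $\mathcal S(y,4^is/15)$ holds for all $y\in B_r$ and all $i\ge0$ with $4^is/15<4r$. Assume this, and assume that some trial succeeds. Then the site $o=v+e$ lies on an open cycle of length two in $B_r$ and is joined to $0$ in $B_r$. Moreover, for some $y\in B_r$, every site of $B_{s/15}(y)$ is joined to $o$ in $B_r$.

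Let $x\in B_{3r}\subseteq B_{4r}(y)$. We use the events $\mathcal S(y,4^is/15)$ in decreasing order, starting from the radius in $[r,4r)$. They join $x$ to $B_{s/15}(y)$ in $B_{20r}(y)\subseteq B_{21r}$. So $x$ is joined to $o$, and $o$ to $0$, in $B_{21r}$. After erasing loops from these two paths, their total length is at most $2|B_{21r}|\le N$. Running around the cycle at $o$ produces every larger length of the same parity. Thus $0$ is a hub.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:OI}}
Fix $\theta\in(0,\frac19]$ such that $\theta(3r)^{d+2}\le|B_r|r^2/5$ for large $r$, and take $c$ and $\ell$ from Proposition~\ref{prop:hit}. By Proposition~\ref{prop:hub}, we can fix an integer $\rho\ge\max(\ell,9,2d)$ such that, with $\kappa=\rho^{-4}$, the origin is $(\rho,\kappa)$-regular with probability at least $\frac23$. Put $N=\rho^{d+1}$. By \eqref{eq:conc}, w.o.p.\ at least half of the sites of $B_r$ are regular. We assume this, as well as the conclusion of Proposition~\ref{prop:hit} at radius $3r$.

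Normalize $u$ so that $0\le u\le1$ on $\Theta^p(Q_{4r})$. Its values on the other parity class play no role. Let $W$ be the set of lattice points $(x,t)$ with $x\in B_r$ regular and $2r^2\le t\le3r^2$. Every site has an edge of weight at least $1/(2d)$ in one of the directions $e_1,\dots,e_d$. Following such edges from a regular site $x$, we leave $B_\rho(x)$ and so find a hub $z$ with $|z-x|<\rho+1$. For $\hat x=(x,t)\in W$, choose $t'\in\{t+2N,t+2N+1\}$ such that $\hat z=(z,t')$ has parity $p$. Then $Q_\ell(\hat x)\subseteq Q_{3\rho}(z,t'-2N)$.

Replacing $u$ by $1-u$ if necessary, we may assume that $u(\hat z)\ge\frac12$ for at least half of the points $\hat x\in W$. Call this half $A$; then $|A|\ge\theta(3r)^{d+2}$. By \eqref{eq:hub}, $u\ge\kappa^{3N}/2$ at all points of parity $p$ within distance less than $\ell$ of $A$.

Now let $(y,t_0)\in\Theta^p(Q_r)$. The cylinder $K_{3r}+(0,t_0)$ and its exit points lie in $Q_{4r}$, and $A\subseteq K^\theta_{3r}+(0,t_0)$. Proposition~\ref{prop:hit}(i) and \eqref{eq:stop} give $u(y,t_0)\ge c\kappa^{3N}/2$. The theorem follows with $\gamma=1-c\kappa^{3N}/2$.\qed

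\section{Proof of the PHI: Theorem~\ref{theo:add}}\label{sec:PHI}

\subsection{Some Notation}
Fix $a$, $\eta$ and $\xi$, and set
\[
b=\frac{a+2}2,\qquad L=\frac{(2-b)R}4,\qquad\sigma=\frac\xi{d+5},\qquad r_0=\lceil R^\sigma\rceil,\qquad\kappa=\exp\big(-R^{1-(d+3)\sigma}\big).
\]
For $0\le s\le4L$, define
\[
D(s)=\big\{(x,t)\in\Z^{d+1}:\ |x|<bR+s,\ \ \tfrac74R^2-sR\le t\le b^2R^2+sR\big\}.
\]
These sets lie in $K_{2R}\cap\{t\ge\frac32R^2\}$. A displacement of at most $h$ in space and at most $hR$ in time leads from $D(s)$ into $D(s+h)$. In particular, $Q_h(\hat x)\subseteq D(s+h)$ for $\hat x\in D(s)$ and $s+h\le4L$.

We work on an event of overwhelming probability on which the following hold.
\begin{itemize}
\item The conclusions of Theorem~\ref{theo:OI} and of Proposition~\ref{prop:hit} with $\theta=\frac16$ hold for all centers in $B_{2R}$ and all integer radii in $[r_0,R]$.
\item All sites of $B_{2R}$ are $(r_0,\kappa)$-regular.
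\item The conclusions of Proposition~\ref{prop:hit} at radius $2R$ and of Theorem~\ref{theo:QE} at radius $aR$ hold. Their parameters are chosen below and do not depend on $R$, $\omega$ or $u$.
\end{itemize}

Fix $p$, a function $u$ as in the theorem, and $\hat y\in\Theta^p(K^-_R)$. From now on, all maxima, minima and oscillations are taken over points of parity $p$. Put
\[
\mathfrak m=u(\hat y)+e^{-R^{2-\xi}}\max_{K_{2R}}u .
\]
We first derive the sharp constant from the following rough bound, which is proved in Section~\ref{sec:rough}.

\begin{lemma}\label{lem:rough}
There is a constant $C_0$ such that $\max_{D(0)}u\le C_0\mathfrak m$.
\end{lemma}

\subsection{The Proof}
If $\mathfrak m=0$ there is nothing to prove, so we normalize $\mathfrak m=1$. Let $\eps=\eta/(2H_a+3)$ and $W=K_{aR}\cap\{t\ge2R^2\}$. For $\hat z\in W$ we have $Q_{(b-a)R}(\hat z)\subseteq D(0)$. By Lemma~\ref{lem:rough} and a fixed number of applications of Theorem~\ref{theo:OI}, there is a constant $h>0$ such that
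\begin{equation}\label{eq:equi}
\osc_{Q_{hR}(\hat z)}u\le\eps\qquad\text{for all }\hat z\in W.
\end{equation}
Define $g\colon\R^{d+1}\to[0,\infty)$ by
\[
g(\hat\zeta)=\min_{(x,t)\in\Theta^p(K_{2R})}\Big\{u(x,t)+\frac{C_0}h\,\dist\big(\hat\zeta,(x/R,t/R^2)\big)\Big\}.
\]
By \eqref{eq:equi} and the bound $u\le C_0$ on $\Theta^p(W)$,
\begin{equation}\label{eq:g}
g_R\le u\ \text{ on }\Theta^p(K_{2R}),\qquad g_R\ge u-\eps\ \text{ on }\Theta^p(W).
\end{equation}
The function $g$ is $C_0/h$-Lipschitz for $\dist$, and $g_R(\hat y)\le1$. So on $\overline\B_a\times[-1,a^2]$ it belongs to a fixed compact set of continuous functions.

Let $U\ge0$ solve $\cH U=0$ in $\B_a\times(-1,a^2)$, with $U=g$ on the lateral and terminal boundary. By the maximum principle, $U$ depends continuously on $g$ in the supremum norm. Hence $U$ also belongs to a fixed compact set, and it has a fixed bound and a fixed modulus of continuity. We can therefore choose a constant $\lambda<1$ such that $F(x,t)=U(\lambda x,\lambda^2t)$ satisfies $|F-g|\le\eps$ in a fixed neighborhood of $\partial^p\K_a$ in $\oK_a$. We have $F\ge0$ and $\cH F=0$. By interior estimates, each derivative of $F$ is bounded on $\oK_a$ by a constant.

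Let $r=aR$, and let $\tau$ be the exit time from $K_{r-\sqrt r}$. For large $R$, this cylinder contains $K^\pm_R$, and its exit points lie in $K_{aR}$ and satisfy $|F_R-g_R|\le\eps$. Apply Theorem~\ref{theo:QE}, with a small enough parameter, to $F(a\,\cdot,a^2\,\cdot)$. For large $R$ this gives
\[
\big|E^{\hat z}_\omega[g_R(\hat X_\tau)]-F_R(\hat z)\big|\le2\eps\qquad\text{for all }\hat z\in K^+_R\cup K^-_R .
\]
Let $\hat x\in\Theta^p(K^+_R)$. The walk from $\hat x$ exits in $W$. So \eqref{eq:g} and optional stopping yield
\[
u(\hat x)\le E^{\hat x}_\omega[g_R(\hat X_\tau)]+\eps\le F_R(\hat x)+3\eps,\qquad
F_R(\hat y)\le E^{\hat y}_\omega[g_R(\hat X_\tau)]+2\eps\le u(\hat y)+2\eps .
\]
By \eqref{eq:BM}, $F_R(\hat x)\le H_aF_R(\hat y)$. Altogether,
\[
u(\hat x)\le H_au(\hat y)+\eta\,\mathfrak m\le(H_a+\eta)u(\hat y)+e^{-R^{2-\xi}}\max_{K_{2R}}u .
\]
This proves Theorem~\ref{theo:add}, and with it Theorem~\ref{theo:PHI}, once Lemma~\ref{lem:rough} is established.\qed

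\subsection{Proof of Lemma~\ref{lem:rough}}\label{sec:rough}
Write $\mu(s)=\max_{D(s)}u$ and $J=\lfloor L/(16r_0)\rfloor$. Note that $J\ge cR^{1-\sigma}$.

\smallskip\noindent\emph{Step 1: Every small ball contains a moderate value.}
We claim that there are constants $C$ and $\beta$ such that
\begin{equation}\label{eq:min}
\min_{Q_r(\hat z)}u\le C(R/r)^\beta u(\hat y)\qquad\text{for all $\hat z\in D(3L)$ and all integers $r\in[r_0,L]$.}
\end{equation}
Write $\hat z=(z,t)$ and $Z_\rho=Q_\rho(z,t-4\rho^2)\subseteq Q_{3\rho}(\hat z)$. Let $\rho$ be an integer with $r_0\le6\rho\le L$. The center of $Z_\rho$ lies between $8\rho^2$ and $16\rho^2$ time units after any point of $Z_{2\rho}$. Apply Proposition~\ref{prop:hit}(ii) with radius $6\rho$ and $\theta=\frac16$. From any point of $Z_{2\rho}$, the walk hits $Z_\rho$ before leaving $Q_{6\rho}(\hat z)\subseteq K_{2R}$ with probability at least $c$. By \eqref{eq:stop},
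\[
\min_{Z_\rho}u\le c^{-1}\min_{Z_{2\rho}}u .
\]
Start from $\rho=\lfloor r/3\rfloor$ and double $\rho$ until it reaches a value $\rho^*\in(L/6,L/3]$. This takes at most $\log_2(R/r)+C$ steps. The center of $Z_{\rho^*}$ lies in $B_{2R-L}$, between $R^2/2$ and $4R^2-LR$ time units after $\hat y$, and $Z_{\rho^*}\subseteq K_{2R}$. So Proposition~\ref{prop:hit}(ii), with radius $2R$ and a small $\theta$ depending only on $b$, gives $\min_{Z_{\rho^*}}u\le Cu(\hat y)$. This proves \eqref{eq:min}.

\smallskip\noindent\emph{Step 2: Iterating the oscillation inequality.}
Let $r\ge r_0$ be an integer and $s+4r\le L$. For $\hat x\in\Theta^p(D(s))$ we have $u(\hat x)\le\min_{Q_r(\hat x)}u+\osc_{Q_r(\hat x)}u$. By \eqref{eq:min} and Theorem~\ref{theo:OI},
\[
\mu(s)\le C(R/r)^\beta u(\hat y)+\gamma\,\mu(s+4r).
\]
Use this successively with $r_k=\lceil L/(16k^2)\rceil+r_0$ for $k=1,\dots,J$. Since $\sum_{k\le J}4r_k\le L$ and $\sum_k\gamma^kk^{2\beta}<\infty$, we obtain
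\begin{equation}\label{eq:it1}
\mu(0)\le Cu(\hat y)+\gamma^J\mu(L).
\end{equation}

\smallskip\noindent\emph{Step 3: Iterating the hub estimate.}
Let $N=r_0^{d+1}$, which is at most $R$. If $(z,t)\in\Theta^p(D(2L))$ and $z$ is an $(r_0,\kappa)$-hub, then $B_{21r_0}(z)\times[t-3N,t]$ has all its lattice points in $D(3L)$. So \eqref{eq:hub} and \eqref{eq:min} give
\begin{equation}\label{eq:Gamma}
u(z,t)\le\Gamma u(\hat y),\qquad\text{where }\Gamma:=CR^\beta\kappa^{-3N}\le\exp\big(CR^{1-2\sigma}\big).
\end{equation}

Let $s+2r_0\le2L$ and $\hat x=(x,t)\in\Theta^p(D(s))$. Let $\tau$ be the minimum of $\lfloor R\rfloor$ and the exit time of $X$ from $B_{r_0}(x)$. Then $\hat X_\tau\in D(s+2r_0)$. Since $x$ is regular, $X_\tau$ is a hub unless the walk uses an edge that is not $\kappa$-open, or stays in $B_{r_0}(x)$ for $\lfloor R\rfloor$ steps. The first possibility has probability at most $2dR\kappa$. For the second, note that from any site the walk leaves the ball within $2(r_0+1)^2$ steps with probability at least $\frac12$. So the second possibility has probability at most $\exp(-cR^{1-2\sigma})\le\kappa$. Together they have probability at most $\sqrt\kappa$. Optional stopping and \eqref{eq:Gamma} yield
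\[
\mu(s)\le\Gamma u(\hat y)+\sqrt\kappa\,\mu(s+2r_0).
\]
Applying this $J$ times, starting from $s=L$, gives
\begin{equation}\label{eq:it2}
\mu(L)\le2\Gamma u(\hat y)+\kappa^{J/2}\mu(2L).
\end{equation}

Finally, $J\ge cR^{1-\sigma}$ implies that, for large $R$,
\[
\gamma^J\Gamma\le1\qquad\text{and}\qquad\kappa^{J/2}\le\exp\big(-cR^{2-(d+4)\sigma}\big)\le e^{-R^{2-\xi}}.
\]
Inserting \eqref{eq:it2} into \eqref{eq:it1} proves the lemma.\qed

\end{document}
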